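\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\End}{End}
\newcommand{\sect}[1]{\par\vspace{5mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\newcommand{\subs}[1]{\par\vspace{3mm}\noindent{\em #1}\par\nopagebreak}
\newcommand{\stat}[2]{\par\vspace{3mm}\noindent{\sc #1} {\it #2}\par\vspace{3mm}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\vspace{3mm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\em The Atiyah--Jones conjecture for blow-ups}
\vspace{2mm}
\centerline{\Large\em via elementary transformations}
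\vspace{5mm}

\begin{quote}{\small We give a short proof that the Atiyah--Jones conjecture
passes from a projective surface to its blow-up at a point, in homology and in
homotopy, and for arbitrary polarisations. The case of rational surfaces then
follows from the theorem of Hurtubise and Milgram on ruled surfaces.}
\end{quote}

An instanton of charge $k>0$ on a closed oriented Riemannian four-manifold $X$
is an $SU(2)$ connection with $c_2=k$ whose curvature is anti-self-dual. Fix a
point $x_0\in X$. The gauge equivalence classes of all connections of charge $k$
framed at $x_0$ form a space $\Cc_k(X)$, and the irreducible instantons form a
subspace ${\mathcal{MI}}_k(X)$. The conjecture of Atiyah and Jones [AJ], made in
1978 for $S^4$, asserts that the connectivity of this inclusion tends to infinity
with $k$.

Taubes [Ta] proved the limiting statement for $k\to\infty$. The conjecture itself
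was settled for $S^4$ in 1993 by Boyer, Hurtubise, Mann and Milgram [BHMM], and
for ruled surfaces in 1995 by Hurtubise and Milgram [HM]. The passage from a
surface $X$ to its blow-up $\Xt$, and hence to rational surfaces, is due to
Gasparim [Ga]. Her argument studies moduli of bundles near the exceptional curve
$\ell$, glues them to bundles on $X$ using auxiliary frames on a punctured
neighbourhood of $\ell$, and deforms Taubes' patching map so that it respects the
resulting strata.

Here I give a proof that needs no local moduli spaces, auxiliary frames or
instanton patching. The observation behind it is that {\em every} connection on
$\Xt$ defines a holomorphic bundle on $\ell$. So the splitting type on $\ell$
stratifies the source and the target of the Atiyah--Jones map alike, with the same
normal bundles. On both sides, an elementary transformation expresses each stratum
through strata of smaller splitting type. Induction leads to type zero, where the
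map is the Atiyah--Jones map of $X$.

Throughout, surfaces are smooth and projective over ${\mathbb C}$, bundles have
rank 2, and stable means slope stable. For a polarisation $H$, let $\M_k(X)$ be
the moduli space of $H$-stable bundles with trivialised determinant, $c_2=k$, and
a frame of determinant one at $x_0$. Framed stable bundles have no automorphisms,
and $\M_k(X)$ carries a universal bundle. For a K\"ahler metric in the class $H$,
the Kobayashi--Hitchin correspondence [DK, Chap.\,6] identifies
${\mathcal{MI}}_k(X)$ with the deformation retract of $\M_k(X)$ on which the frame
is unitary. The space $\Cc_k(X)$ classifies framed families of topological bundles
[DK, \S5.1], and the inclusion becomes the classifying map
$$\theta_k\colon \M_k(X)\to\Cc_k(X)$$
of the universal bundle. We work with this map.

The paper is organised as follows. We record a lemma on stratified maps
(section 1) and recall elementary transformations (section 2). We then discard
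subsets of large codimension, so as to obtain smooth moduli spaces on which these
transformations act (section 3). We carry out the same transformations on spaces
of connections (section 4) and run the induction (section 5).

Several ingredients are borrowed. Elementary transformations along $\ell$ were
used by Friedman and Morgan [FM], and by Ballico and Gasparim [BG]. The recursion
between the holomorphic strata is the one with which Li and Qin [LQ, \S4], after
Yoshioka [Y], computed virtual Hodge polynomials. Comparing strata of growing
codimension through the Thom isomorphism is the method of [BHMM] and [Ga], and
the use of Donaldson's estimate to remove singularities is taken from [Ga]. What
is added here is the parallel recursion on the space of all connections.

\sect{1. Connectivity of stratified maps}

For a map $f\colon M\to B$, let $H_j(f)$ be the integral homology of the mapping
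cylinder relative to $M$. We call $f$ {\em $m$-connected in homology} if
$H_j(f)=0$ for $j\le m$, and {\em $m$-connected in homotopy} if, up to weak
equivalence, $B$ arises from $M$ by attaching cells of dimension $>m$. Let
$\conn f$ be the supremum of such $m$. Then $\conn f\ge-1$, even when $M$ is empty.
Unless we specify one sense, all statements hold in both. We use two standard facts.
\begin{itemize}
\item[(A)] $\conn (g\circ f)\ge\min(\conn f,\conn g)$ and
$\conn g\ge\min(\conn f,\conn (g\circ f))$.
\item[(B)] If $P\to B$ is a fibre bundle with connected structure group, then
$f^*P\to P$ is at least as connected as $f$.
\end{itemize}

A {\em stratification} of a Hilbert manifold $B$ will mean a partition into locally
closed submanifolds $B_0,B_1,\dots$, possibly empty, such that each
$B_0\cup\dots\cup B_n$ is open and $B_n$ has an oriented normal bundle of finite
real rank $d_n$.

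\stat{Lemma 1.1}{Let $f\colon M\to B$ be a smooth map of manifolds, transverse to a
stratification of $B$, with restrictions $f_n\colon f^{-1}(B_n)\to B_n$. Then
$$\conn f\ge\min_{n\ge0}\,(\conn f_n+d_n).$$
If $m\le\conn f_n+d_n$ for all $n>0$, then $H_j(f_0)\to H_j(f)$ is bijective for
$j<m$ and surjective for $j=m$.}

\pf A compact set meets finitely many strata, so it suffices to add one stratum at
a time. Let $B=U\sqcup Z$, where $Z$ is a closed submanifold with normal bundle
$\nu$ of rank $d$, and let $U',Z'$ be the preimages. By transversality, $Z'$ has
normal bundle $\nu'=f^*\nu$. Tubular neighbourhoods identify $f$, up to homotopy,
with a composite of maps of homotopy pushouts
$$U'\cup_{S(\nu')}D(\nu')\longrightarrow U\cup_{S(\nu')}D(\nu')
\longrightarrow U\cup_{S(\nu)}D(\nu),$$
where $S$ and $D$ denote sphere and disc bundles. The first map has the same
relative cells and relative homology as $f|_{U'}$. For each cell attached to $Z'$ to
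form $Z$, the second map attaches the product of that cell with a $d$-disc. Its
relative homology is $H_{*-d}(f|_{Z'})$ by the Thom isomorphism. This gives the
first assertion, and also the exact sequence
$$H_{j+1-d}(f|_{Z'})\to H_j(f|_{U'})\to H_j(f)\to H_{j-d}(f|_{Z'}),$$
which gives the second. \eop

\sect{2. Elementary transformations and numerical invariants}

Let $\pi\colon\Xt\to X$ be the blow-up of a point other than $x_0$, with exceptional
curve $\ell$. Our bundles $E$ on $\Xt$ come with an isomorphism
$\det E\simeq\Oo(-d\ell)$ for some $d$. We identify $E$ with its twists $E(m\ell)$,
so we may take $d\in\{0,1\}$. The discriminant $\Delta=4c_2-c_1^2=4c_2+d^2$ then
determines the topological type. We write $E_X=(\pi_*E)^{\vee\vee}$ for the bundle
on $X$ that agrees with $E$ away from $\ell$.

If $E|_\ell\simeq\Oo(a)\oplus\Oo(b)$, we call $|a-b|$ the {\em type} of $E$. It has
the parity of $\Delta$. As is well known, $E$ has type $0$ exactly when $E=\pi^*E_X$.
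A {\em flag of index $n\in{\mathbb Z}$} is a holomorphic line subbundle
$\Lambda\subset E|_\ell$ whose quotient $Q$ satisfies $\deg\Lambda-\deg Q=n$.

\stat{Lemma 2.1}{Let $n\ge1$.

{\rm(a)} $E$ has a flag of index $n$ if and only if it has type $n$, and this flag
is unique.

{\rm(b)} Let $d=2a+n-1$. If $E$ has a flag of index $1-n$, then it has type $<n$.
For all $E$ of type $<n$, such flags form an open subset of
$\PP H^0(E|_\ell(-a))\simeq\PP^n$.

{\rm(c)} There is a bijection between flagged bundles with invariants $(\Delta,n)$
and flagged bundles with invariants $(\Delta-2n+1,\,1-n)$. It and its inverse are
defined on holomorphic families and change nothing away from $\ell$.}

\pf In (a) the extension of $Q$ by $\Lambda$ splits, and $\Lambda$ is the summand of
larger degree. In (b) a flag makes $E|_\ell(-a)$ an extension of $\Oo(n-1)$ by $\Oo$,
so both summands of $E|_\ell(-a)$ have degree $\ge0$. This last condition is
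equivalent to type $<n$, and it gives $h^0=n+1$. The flags are the nowhere vanishing
sections, up to scale.

For (c), put $E'=\ker(E\to Q)$. This is a bundle with $c_1(E')=c_1(E)-\ell$ and
$c_2(E')=c_2(E)-\deg\Lambda$, so its discriminant is $\Delta-2n+1$. The sequence
$$0\to Q(-\ell)\to E'|_\ell\to\Lambda\to0$$
gives a flag $\Lambda'=Q(-\ell)$ of index $1-n$. The construction makes sense for any
index, and performing it twice gives $(E,\Lambda)\otimes\Oo(-\ell)$. \eop

Suppose $\Delta=4k$. Transforming repeatedly along the flag of (a), we pass through
bundles of types $n_1>\dots>n_r>0$ and arrive at $\pi^*E_X$. Thus $c_2(E_X)=k-i$,
where $4i=\sum(2n_s-1)$. For any such decreasing sequence with $i$ an integer we have
$4i\ge r^2$, hence $r\le2i$. Therefore
$$\sum_s n_s=2i+\frac r2\le3i,\qquad \sum_s2(n_s-1)=4i-r\ge2i.\eqno(1)$$

\sect{3. Moduli of good bundles}

Fix arbitrary polarisations $H$ on $X$ and $\widetilde H$ on $\Xt$. Constants below
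depend on the polarisations, but not on $k$ or $\Delta$.

\vspace{3mm}\noindent{\sc Definition 3.1} A bundle $F$ on $X$ is {\em obstructed} if
$H^0(\End_0F\otimes K_X)\ne0$, and {\em good} if it is $H$-stable and not obstructed.
A bundle $E$ on $\Xt$ is {\em good} if $E_X$ is good.\vspace{3mm}

Elementary transformations preserve goodness. The good bundles on $X$ form a smooth
open subset $\M^g_k(X)\subset\M_k(X)$. Note that $E_X$ is $H$-stable exactly when $E$
is stable with respect to $\pi^*H$. The aim of this section is to show that only good
bundles matter.

\subs{3.1 Changing the polarisation}

The following count is standard; compare [HuL, \S4.C].

\stat{Lemma 3.2}{On $X$ or on $\Xt$, let each of $A,A'$ be either a polarisation or
$\pi^*H$. In an algebraic family of $A$-stable bundles of discriminant $\Delta$, those
that are not $A'$-stable form a closed subset. Up to isomorphism they depend on at most
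$\frac34\Delta+O(1)$ parameters.}

\pf Such a bundle is an extension
$$0\to L\to E\to L(-\xi)\otimes I_Z\to0,\qquad \xi\cdot A<0\le\xi\cdot A',\eqno(2)$$
where $\xi=2L-c_1(E)$ and $Z$ has length $z=(\Delta+\xi^2)/4\ge0$. The class $\xi$ is
orthogonal to a point of the segment $[A,A']$. By the Hodge index theorem and
compactness of the segment, $-\xi^2\ge\varepsilon\|\xi\|^2$ for a fixed norm on numerical
classes and a fixed $\varepsilon>0$. So $L$ lies in finitely many components of the Picard
scheme. These are proper, and closedness follows from semicontinuity of
$h^0(E\otimes L^{-1})$.

Each of $\xi$ and $K-\xi$ has degree bounded above with respect to $A$ or $A'$, and
therefore has bounded $h^0$. (For $\pi^*H$, use $h^0(D)\le h^0(\pi_*D)$.) Riemann--Roch
gives $h^1(\xi)=\frac12\xi\cdot(K-\xi)+O(1)$. There are $h^1(\Oo)$ parameters for $L$,
there are $2z$ for $Z$, and at most $z+h^1(\xi)$ for the extension. The total is at most
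$\frac34\Delta+\frac14\xi^2+\frac12\xi\cdot K+O(1)$, and
$\frac14\xi^2+\frac12\xi\cdot K$ is bounded above. \eop

\stat{Lemma 3.3}{Goodness is an open condition in algebraic families of $\pi^*H$-stable
bundles. The framed good bundles on $\Xt$ of discriminant $\Delta$ have a smooth fine
moduli space $\G(\Delta)$. For each of them the restriction
$H^1(\Xt,\End_0E)\to H^1(\ell,\End_0E|_\ell)$ is onto.}

\pf Sections of $\End_0E_X\otimes K_X$ are the same as sections of
$\End_0E\otimes K_{\Xt}$ with poles along $\ell$. A pole of order $m$ gives a nonzero
section of $\End_0E|_\ell(-m-1)$, so $m$ is less than the type, which is bounded in a
family. Openness follows by semicontinuity. For good $E$, Serre duality also gives
$H^2(\End_0E)=H^2(\End_0E(-\ell))=0$, hence smoothness and surjectivity.

To construct $\G(\Delta)$, choose $N$ with $N^2>\Delta+1$ and $A'=N\pi^*H-\ell$ ample.
Every $\pi^*H$-stable bundle is then $A'$-stable. Otherwise (2) would give
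$\xi=\pi^*\eta+a\ell$ with $\eta\cdot H\le-1$ and $a\ge N|\eta\cdot H|$, so that
$\xi^2\le(1-N^2)(\eta\cdot H)^2<-\Delta$ and $z<0$. By lemma 3.2, $\G(\Delta)$ is thus an
open subset of the moduli space of framed $A'$-stable bundles. \eop

\subs{3.2 Removing the other bundles}

We quote two results.

\stat{Theorem {\rm([Do2, \S V], [Z])}}{On a polarised surface, the obstructed stable
bundles with trivial determinant and $c_2=k$ form a subvariety of dimension at most
$3k+O(\sqrt k+1)$.}

\stat{Theorem {\rm[HaL]}}{If a complex variety $V$ is a local complete intersection of
pure dimension $D$, and $Z$ is a closed subvariety, then the pair $(V,V-Z)$ is
$(D-\dim Z-1)$-connected.}

\noindent The latter is the global form of the statement that $V$ has rectified
homotopical depth $D$. In a Whitney stratification, the link of an $s$-dimensional
stratum is $(D-s-2)$-connected, so putting back that stratum attaches cells of dimension
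at least $D-s$.

\stat{Proposition 3.4}{There is a constant $C\ge1$ such that, for all $k\ge1$, the
inclusions
$$\M_k^g(X)\subset\M_k(X),\qquad
\M_k(\Xt)\supset\M_k(\Xt)\cap\G(4k)\subset\G(4k)$$
have connectivity at least $k-C\sqrt k$. The same is true of the inclusions of
$\M_k(X,H)\cap\M_k(X,H')$ in the moduli spaces for two given polarisations $H,H'$.}

\pf Enlarging $C$ takes care of finitely many $k$, so let $k$ be large. Put
$D=4k-3\chi(\Oo_X)+3$. By Kuranishi theory, each moduli space is locally cut out by
$h=h^2(\End_0E)$ equations in ${\mathbb C}^{D+h}$. By the first theorem, the locus where
$h\ne0$ has dimension less than $D$. So each is a local complete intersection of pure
dimension $D$. The inclusions are open by lemmas 3.2 and 3.3. By the second theorem, it
remains to bound the dimensions of their complements by $3k+O(\sqrt k)$.

The first theorem and lemma 3.2 do this for all bundles except those $E$ on $\Xt$ for
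which $E_X$ is stable and obstructed. For these, $c_2(E_X)=k-i$ with $0\le i\le k$ by
Bogomolov's inequality, and $E_X$ depends on at most $3(k-i)+O(\sqrt k)$ parameters. By
lemma 2.1, $E$ is recovered from $E_X$ by choosing flags successively in
$\PP^{n_r},\dots,\PP^{n_1}$. By (1) this adds at most $3i$ parameters. \eop

\noindent By (A), the truth of the conjecture does not depend on the polarisation.

\sect{4. Framed connections on $\Xt$}

Fix a Hermitian metric on $\Oo(\ell)$ and a smooth Hermitian bundle on $\Xt$ with
determinant $\Oo(-d\ell)$ and discriminant $\Delta$, which may be negative. Let
$\B(\Delta)$ be the space of unitary connections inducing the Chern connection on the
determinant, modulo the group ${\mathcal G}$ of determinant one gauge transformations that
are trivial at $x_0$. With the usual Sobolev completions it is a Hilbert manifold, and
$\B(4k)=\Cc_k(\Xt)$. A connection defines a holomorphic structure over $\ell$, so its type
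and its flags are defined, and they obey lemma 2.1(a),(b).

\stat{Theorem {\rm([AB, \S\S7, 14])}}{Among the holomorphic structures with fixed
determinant on a bundle over $\PP^1$, those of type $n$ form a locally closed complex
submanifold, with normal space $H^1(\End_0V)$ at $V$. Those of type $\le n$ form an open
set.}

Restriction of connections to $\ell$ is a surjective affine map. Hence the type gives a
stratification of $\B(\Delta)$, with strata $\B_n(\Delta)$, $n\equiv\Delta \pmod 2$, of
real codimension
$$d_n=2\max(n-1,0).$$

For $m\in{\mathbb Z}$, let $\B(\Delta,m)$ be the space of connections with a flag of index
$m$, modulo ${\mathcal G}$. The kernels of a family of $\bar\partial$-operators form a vector
bundle wherever their dimension is constant. So for $n\ge1$ lemma 2.1 shows that
$\B(\Delta,n)=\B_n(\Delta)$, and that $\B(\Delta',1-n)$ is open in a $\PP^n$-bundle over the
union of the strata $\B_{n'}(\Delta')$ with $n'<n$. For the same reason, the family of
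holomorphic bundles on $\ell$ is locally trivial along each stratum. Therefore
$$\B(\Delta',1-n)\longrightarrow\B(\Delta')\eqno(3)$$
is a submersion, and is a fibre bundle over each stratum. The structure group is the group
of determinant one automorphisms of some $\Oo(a)\oplus\Oo(b)$, which is connected.

A {\em topological flagged family} over $T$ is a topological bundle $\E$ on $T\times\Xt$
with determinant $\Oo(-d\ell)$, framed along $T\times\{x_0\}$, together with a line
subbundle $\Lambda\subset\E|_{T\times\ell}$.

\stat{Lemma 4.1}{$\B(\Delta,m)$ is a classifying space for topological flagged families with
invariants $(\Delta,m)$. Over $\B_0(4k)$, the universal bundle descends to $X$ when its
fibres along $\ell$ are identified by means of holomorphic sections, and the resulting map
$\B_0(4k)\to\Cc_k(X)$ is a homotopy equivalence.}

\pf Each of the two spaces is a free quotient ${\mathcal S}/{\mathcal G}$, and the complex
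gauge group ${\mathcal G}^c$ acts on ${\mathcal S}$ through its action on
$\bar\partial$-operators. As ${\mathcal G}^c/{\mathcal G}$ is contractible,
${\mathcal S}/{\mathcal G}$ is equivalent to the homotopy quotient of ${\mathcal S}$ by
${\mathcal G}^c$.

Since $SL(2,{\mathbb C})$ is 2-connected, every gauge transformation over $\ell$ extends to
$\Xt$. So ${\mathcal G}^c$ acts transitively on the line subbundles of given degree over
$\ell$, and on the trivial holomorphic structures over $\ell$. The connections that make a
given subbundle holomorphic form an affine space, as do those that induce a given structure.
Hence the homotopy quotient is the classifying space of the stabiliser. In the first case
this is the automorphism group of the flagged bundle. In the second it consists of the gauge
transformations constant along $\ell$, which are those that descend to $X$. Passing to
continuous gauge transformations does not change the homotopy type of either group. \eop

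\stat{Lemma 4.2}{There is a homotopy equivalence
$\B(\Delta,n)\to\B(\Delta-2n+1,1-n)$ which, up to homotopy, takes the classifying map of any
holomorphic flagged family to that of its elementary transform.}

\pf Let $N$ be a tubular neighbourhood of $\ell$ missing $x_0$, and let
$\sigma\colon\Oo(-\ell)\to\Oo$ be the canonical map. Given a topological flagged family,
choose a splitting $\E|_{T\times N}=P\oplus Q$ with $P|_{T\times\ell}=\Lambda$. Define $\E'$
by gluing $P\oplus Q(-\ell)$ to $\E|_{T\times(\Xt-\ell)}$ via ${\rm diag}(1,\sigma)$, and flag
it by $Q(-\ell)$. The complements to $\Lambda$ form an affine space and $N$ deformation
retracts to $\ell$, so such splittings exist and any two are homotopic. We thus have a natural
operation on isomorphism classes of families. Its square is the twist by $\Oo(-\ell)$, so by
lemma 4.1 it is represented by a homotopy equivalence.

Now let $\phi\colon\E'\to\E$ be the elementary transform of a holomorphic family. Along $\ell$
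it has kernel $\Lambda'$ and image $\Lambda$, and $\det\phi=\sigma$. Choose a topological line
subbundle $P'\subset\E'|_{T\times N}$ complementary to $\Lambda'$ along $\ell$. Then $\phi$ maps
$P'$ isomorphically onto a subbundle $P$ extending $\Lambda$. Choose a projection
$\rho\colon\E|_{T\times N}\to P$, and put $Q=\ker\rho$ and $Q'=\ker(\rho\phi)$. The map
$\phi\colon P'\oplus Q'\to P\oplus Q$ is diagonal, and taking determinants identifies $Q'$ with
$Q(-\ell)$ and $\phi$ with ${\rm diag}(1,\sigma)$. Since $Q'$ extends $\Lambda'$, the two
operations agree. \eop

\sect{5. Proof of the conjecture}

\subs{5.1 Comparing the strata}

Choose a Hermitian metric on the universal bundle over $\G(\Delta)\times\Xt$, compatible with
the determinant and the frame. Taking Chern connections along $\Xt$ gives a smooth classifying
map
$$f\colon\G(\Delta)\to\B(\Delta)$$
which preserves the holomorphic structure over $\ell$. The normal component of its derivative
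along a stratum is the restriction map of lemma 3.3, so $f$ is transverse to the strata. Let
$f_n\colon\G_n(\Delta)\to\B_n(\Delta)$ be its restriction to bundles of type $n$, and set
$$w(\Delta,n)=\conn f_n+d_n.$$
For $k\in{\mathbb Z}$, let $g(k)$ and $\tilde g(k)$ be the connectivities of
$\M^g_k(X)\to\Cc_k(X)$ and of $\G(4k)\to\B(4k)$.

\stat{Proposition 5.1}{We have $w(4k,0)=g(k)$, and for $n>0$
$$w(4k,n)\ge\min_{i\ge1}\,\bigl(g(k-i)+2i\bigr).$$
Consequently $\tilde g(k)\ge\min_{i\ge0}\,(g(k-i)+2i)$.}

\pf Pull-back identifies $\M_k^g(X)$ with $\G_0(4k)$, so the first assertion follows from
lemma 4.1.

Let $n\ge1$ and $\Delta'=\Delta-2n+1$. Let $\G(\Delta',1-n)$ be the moduli space of framed good
bundles with a flag of index $1-n$. Lemmas 2.1 and 4.2 give a homotopy commutative square
$$\begin{matrix}
\G_n(\Delta)&\stackrel{\simeq}{\longrightarrow}&\G(\Delta',1-n)\\[1mm]
f_n\big\downarrow\phantom{f_n}&&\phantom{f'}\big\downarrow f'\\[1mm]
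\B_n(\Delta)&\stackrel{\simeq}{\longrightarrow}&\B(\Delta',1-n)
\end{matrix}$$
in which $f'$ is the pull-back of $f\colon\G(\Delta')\to\B(\Delta')$ along the submersion (3).
Stratify $\B(\Delta',1-n)$ by the type $n'<n$. The strata have codimension $d_{n'}$, and $f'$ is
transverse to them. By (B), on each stratum $f'$ is at least as connected as $f_{n'}$. Lemma 1.1
now gives
$$w(\Delta,n)\ge2(n-1)+\min_{n'<n}w(\Delta-2n+1,n').\eqno(4)$$
Start from $\Delta=4k$ and apply (4) until the type is zero. For some sequence
$n=n_1>\dots>n_r>0$, with $\sum(2n_s-1)=4i$ and $i$ a positive integer, we obtain
$$w(4k,n)\ge\sum_s2(n_s-1)+w(4k-4i,0)\ge2i+g(k-i),$$
using (1). The last assertion is lemma 1.1 applied to $f$. \eop

\subs{5.2 The conjecture for blow-ups}

\stat{Theorem 5.2}{Let $\Xt$ be the blow-up of a surface $X$ at a point. Choose any polarisations
on $X$ and $\Xt$, and let $q(k)$ and $\tilde q(k)$ be the connectivities of the corresponding maps
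$\theta_k$. There is a constant $C$ such that, for all $k\ge1$,
$$\tilde q(k)\ge\min\Bigl\{k-C\sqrt k,\ \min_{0\le i<k}\bigl(q(k-i)+2i\bigr)\Bigr\}.$$
In particular the Atiyah--Jones conjecture for $X$, in homology or in homotopy, implies the same
for $\Xt$.

If for $X$ each $\theta_k$ induces isomorphisms on $H_j$ for $j\le\lfloor k/2\rfloor-c$, then the
same holds for $\Xt$ for all large $k$, and hence for all $k$ after enlarging $c$.}

\pf By proposition 3.4 and (A), we have $\tilde q(k)\ge\min\{\tilde g(k),k-C\sqrt k\}$ and
$$g(k-i)+2i\ge\min\{q(k-i)+2i,\ k-C\sqrt k\}\quad\mbox{for }0\le i<k.\eqno(5)$$
For $i\ge k$ the left side of (5) is at least $2k-1\ge k$. The inequality follows from
proposition 5.1. If $q(k)\to\infty$ then $\tilde q(k)\to\infty$, because the terms with $i\ge k/2$
are at least $k-1$.

For the last statement put $\mu=\lfloor k/2\rfloor-c$, and take $k$ so large that
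$k-C\sqrt k\ge\mu+1$. The inclusions of proposition 3.4 induce isomorphisms in homology through
degree $\mu$, and hence so does $f_0$. By (5) and proposition 5.1, $w(4k,n)\ge\mu+1$ for $n>0$. So
$H_j(f_0)\to H_j(f)$ is onto for $j\le\mu+1$, by lemma 1.1. A map induces isomorphisms through
degree $\mu$ exactly when its relative homology vanishes through degree $\mu$ and the connecting
homomorphism vanishes in degree $\mu+1$. Both properties pass from $f_0$ to $f$. \eop

\noindent{\sc Remark 5.3} In [Ga] the result is phrased in terms of Taubes' maps $t_k$ from charge
$k$ to charge $k+1$. Under $\theta_k$ and $\theta_{k+1}$ these correspond to homotopy equivalences
$\Cc_k\simeq\Cc_{k+1}$, and the $\theta_k$ become an equivalence in the limit [Ta]. So all $t_k$
induce isomorphisms for $j\le\lfloor k/2\rfloor-c$ if and only if all $\theta_k$ do.

\subs{5.3 Rational surfaces}

To reach $\PP^2$, we note that the argument can be reversed in homology.

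\stat{Proposition 5.4}{In homology, the conjecture for $\Xt$ implies the conjecture for $X$.}

\pf The second part of lemma 1.1 and proposition 5.1 give
$$g(k)\ge\min\Bigl\{\tilde g(k),\ \min_{i\ge1}\bigl(g(k-i)+2i-1\bigr)\Bigr\}.$$
For $k<0$ the moduli spaces are empty and $g(k)=\tilde g(k)=-1$. By induction on $k$ we get
$g(k)\ge\min_{i\ge0}(\tilde g(k-i)+i)$, which tends to infinity if $\tilde g(k)$ does. Now apply
proposition 3.4. \eop

\stat{Corollary 5.5}{Every polarised rational surface satisfies the Atiyah--Jones conjecture, in
homology and in homotopy.}

\pf By [HM], $\conn\theta_k\to\infty$ for the rational ruled surfaces, and by proposition 3.4 the
choice of polarisation is immaterial. A rational surface other than $\PP^2$ is an iterated blow-up
of one of these, so theorem 5.2 applies. The blow-up of $\PP^2$ is ruled, so proposition 5.4 gives
the homology statement for $\PP^2$.

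By Whitehead's theorem, it remains to see that $\Cc_k(\PP^2)$ and $\M_k(\PP^2)$ are simply connected
for large $k$. We have $\pi_1\Cc_k(\PP^2)=[\PP^2,S^3]=0$, since the suspension of the Hopf map
generates $\pi_4(S^3)$. Thus the smooth variety $\M_k(\PP^2)$ is connected and has $H_1=0$, and we
need only show that its fundamental group is abelian.

The bundles trivialised on a line through $x_0$ form a complex manifold of dimension $4k$ with
fundamental group ${\mathbb Z}/2$, by [Do1] and [Hu]. Its non-stable points are extensions of $I_Z$ by
$\Oo$ with $Z$ of length $k$. They form a closed subset of dimension at most $3k+3$, whose removal
does not change $\pi_1$ for large $k$. What remains is a nonempty Zariski open subset of
$\M_k(\PP^2)$. Hence $\pi_1\M_k(\PP^2)$ is a quotient of ${\mathbb Z}/2$. \eop

\vspace{3mm}
\centerline{\large\bf References}
\vspace{3mm}
{\parindent=0pt \parskip=2mm

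[AB] Atiyah, M. F. -- Bott, R. {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans.
Roy. Soc. London Ser. A {\bf 308} (1983) 523--615

[AJ] Atiyah, M. F. -- Jones, J. D. S. {\em Topological aspects of Yang--Mills theory}, Comm. Math.
Phys. {\bf 61} (1978) 97--118

[BG] Ballico, E. -- Gasparim, E. {\em Vector bundles on a neighborhood of an exceptional curve and
elementary transformations}, Forum Math. {\bf 15} (2003) 115--122

[BHMM] Boyer, C. P. -- Hurtubise, J. C. -- Mann, B. M. -- Milgram, R. J. {\em The topology of
instanton moduli spaces. I. The Atiyah--Jones conjecture}, Ann. of Math. {\bf 137} (1993) 561--609

[Do1] Donaldson, S. K. {\em Instantons and geometric invariant theory}, Comm. Math. Phys. {\bf 93}
(1984) 453--460

[Do2] Donaldson, S. K. {\em Polynomial invariants for smooth four-manifolds}, Topology {\bf 29}
(1990) 257--315

[DK] Donaldson, S. K. -- Kronheimer, P. B. {\em The geometry of four-manifolds}, Oxford University
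Press (1990)

[FM] Friedman, R. -- Morgan, J. W. {\em On the diffeomorphism types of certain algebraic surfaces II},
J. Differential Geom. {\bf 27} (1988) 371--398

[Ga] Gasparim, E. {\em The Atiyah--Jones conjecture for rational surfaces}, Adv. Math. {\bf 218}
(2008) 1027--1050; arXiv:math/0403138

[HaL] Hamm, H. A. -- L\^e, D. T. {\em Rectified homotopical depth and Grothendieck conjectures}, The
Grothendieck Festschrift II, Birkh\"auser (1990) 311--351

[Hu] Hurtubise, J. {\em Instantons and jumping lines}, Comm. Math. Phys. {\bf 105} (1986) 107--122

[HM] Hurtubise, J. -- Milgram, R. J. {\em The Atiyah--Jones conjecture for ruled surfaces}, J. Reine
Angew. Math. {\bf 466} (1995) 111--143

[HuL] Huybrechts, D. -- Lehn, M. {\em The geometry of moduli spaces of sheaves}, Vieweg (1997)

[LQ] Li, W.-P. -- Qin, Z. {\em On blowup formulae for the $S$-duality conjecture of Vafa and Witten},
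Invent. Math. {\bf 136} (1999) 451--482; arXiv:math/9805054

[Ta] Taubes, C. H. {\em The stable topology of self-dual moduli spaces}, J. Differential Geom.
{\bf 29} (1989) 163--230

[Y] Yoshioka, K. {\em The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$},
J. Reine Angew. Math. {\bf 453} (1994) 193--220

[Z] Zuo, K. {\em Generic smoothness of the moduli spaces of rank two stable vector bundles over
algebraic surfaces}, Math. Z. {\bf 207} (1991) 629--643

}
\end{document}
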